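\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,float}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{Big Decisions First via a Falling Price:\\
Short Proofs for Secretary, Prophet, and Stochastic Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
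Rubinstein and Singla proved that the Secretary Problem with an XOS objective and arbitrary downward-closed constraints admits an $O(\log n)$-competitive algorithm. We give a different algorithm with a short analysis. It offers a geometrically falling price and lets the subsets of one sample vote on each arrival. The proof follows a single potential function and needs no rounding, phases, martingale inequalities, or correlation inequalities.

\medskip
We also reprove their two $\Omega((\log n/\log\log n)^2)$ lower bounds, for Prophet Inequality and for the adaptivity gap of Stochastic Probing. Both follow from one explicit instance built on a Reed--Solomon code.
\end{abstract}

\section{Introduction}

This paper concerns three models for choosing a valuable subset of $n$ elements whose values are not known in advance. In each model, the feasible sets are only assumed to be closed under taking subsets.

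\textbf{Secretary Problem.} An adversary fixes the values, and the elements are then shuffled. An element that is not taken when it appears is lost.

\textbf{Prophet Inequality.} The values are independent with known laws, and the adversary fixes the order. Decisions are again final.

\textbf{Stochastic Probing.} The values are independent with known laws. One constraint limits which elements can be inspected, and another limits which of those can be kept. The question is how much is gained by inspecting adaptively.

For $0/1$ values, the answer in all three models is $\tilde\Theta(\log n)$ \cite{BIK07,Rub16,LLZ25}. Rubinstein and Singla \cite{RS26} showed that general values separate them: the secretary ratio stays $O(\log n)$, while the other two become $\tilde\Theta(\log^2 n)$. They explain all three results by the principle that big decisions should be made first.

The principle is simple, but its proofs are involved. Their secretary algorithm rounds the values to $O(\log n)$ scales, runs a phase for each scale, and keeps two samples. The analysis has two martingale arguments inside a phase. To pass between phases it needs a transfer lemma, proved with the FKG inequality and a third martingale. Each lower bound has its own random construction with two interleaved codes.

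\begin{quote}
\textbf{Question:} How much of this machinery do the three theorems need?
\end{quote}

\subsection{Our Contributions}

We give short, self-contained proofs of all three theorems of \cite{RS26}, with the same bounds and in the same generality.

\paragraph{Secretary Problem.} Our main contribution is a new proof of the algorithmic result.

\begin{theorem}[Informal Theorem~\ref{thm:sec}]
The Secretary Problem with an XOS objective and downward-closed constraints has an $O(\log n)$-competitive algorithm.
\end{theorem}

The analysis bounds the change of one potential after an acceptance and after a rejection, and adds up the changes. Its tools are the nonnegativity of relative entropy and one expectation over independent fair coins. XOS objectives take no more work than additive ones. As in \cite{RS26}, running time is not restricted.

\paragraph{Prophet Inequality and Stochastic Probing.} One deterministically constructed instance gives both lower bounds.

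\begin{theorem}[Informal Theorems~\ref{thm:prophet} and~\ref{thm:probing}]
Under downward-closed constraints, the prophet ratio and the adaptivity gap can both be $\Omega((\log n/\log\log n)^2)$.
\end{theorem}

\subsection{Related Work}

\textbf{Secretary and Prophet Inequality.}
Babaioff, Immorlica, and Kleinberg \cite{BIK07} posed the downward-closed problem and proved an $\Omega(\log n/\log\log n)$ lower bound. Rubinstein \cite{Rub16} obtained $O(\log n)$ for binary values, and \cite{RS17} studied combinatorial objectives. Recently, Zhang \cite{Zha26} showed that $O(\log n)$ is optimal for the Secretary Problem, relying on \cite{RS26} for the upper bound. We know of no earlier proof of that upper bound besides the original. Zhang also determined the prophet ratio to be $\Theta(\log^2 n/\log\log n)$, using a more delicate code. Our prophet bound equals that of \cite{RS26}, so it is weaker than Zhang's by a $\log\log n$ factor.

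Our secretary proof borrows several ideas. Serving large values first and certifying XOS values by supporting vectors come from \cite{RS26}. Charging $O(\log n)$ bits of overfitting to each selected element comes from \cite{Rub16}; compare the description-length bounds of \cite{DFH15}. The prophet algorithm of \cite{Rub16} also accepts an element when this lowers a success probability by only a polynomial factor, and \cite{Zha26} uses exponential moments of the optimum when the distributions are known. Leave-one-out symmetry is standard in random-order analysis (e.g., \cite{KRTV13}), and our change of measure is the one behind PAC-Bayes bounds \cite{McA99,Alq21}. The parts we believe to be new are the vote among subsets of the sample, and the observation that a falling price pays for this change of measure.

\textbf{Stochastic Probing.}
The model is due to Gupta and Nagarajan \cite{GN13}. Li, Liu, and Zhang \cite{LLZ25} proved the polylogarithmic upper bound conjectured in \cite{GNS17}. Our hard instance keeps the layers of \cite{RS26} and the trees with caterpillar constraints of \cite{GNS17,RS26}. From Zhang's prophet construction \cite{Zha26} we take the idea of encoding only the earlier layers and getting the second logarithmic factor from a small gadget. We observe that, for the bounds of \cite{RS26}, a plain Reed--Solomon code \cite{RS60} then suffices, and that a tree gadget handles both problems.

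\section{Technical Overview}

\subsection{Secretary Algorithm}

\textbf{A falling price.}
The first third of the stream is a sample $S$, which stands in for the future. During the second third we offer a price $\theta$ that starts at the largest sampled value and falls by a total factor of $n$. A selected element is credited with the current price, and the values in the sample are capped at that price.

Lowering the price by $\delta$ costs the sample's optimum about $\delta$ for each of its elements at the cap, and $\delta=O(\theta\log n/n)$ in one step. If $K$ elements are at the cap and about $K$ future elements are acceptable, then a step loses $O(K\theta\log n/n)$ and earns about $K\theta/n$. This gives the ratio $O(\log n)$. The difficulty is to show that the acceptable future elements exist.

\textbf{Subsets of the sample.}
Say that $T\subseteq S$ \emph{approves} $e\notin T$ if selecting $e$ barely lowers the value available in $T$. If $e$ is at the cap in the optimum of $T$, then $T-e$ approves $e$. So subsets of the sample approve many sample elements. But a uniformly random $T$ cannot tell the rest of the sample from the future, so it approves many future elements too.

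\textbf{Core observation.}
Different subsets approve different elements, so we hold a vote. Each $T$ has weight exponential in its value, at a temperature proportional to $\theta$. The potential is the corresponding soft maximum, and accepting an element with a $1/n$ share of the vote costs it only $O(\theta\log n)$. These weights are not uniform, which weakens the comparison between sample and future by their relative entropy $D$. However, the temperature falls with the price, and this \emph{raises} the potential at rate $D$. The two terms cancel.

\subsection{Hardness for Prophet Inequality and Stochastic Probing}

The instance has $L$ layers, each consisting of many slots. A slot offers many copies of a tree of depth $L$. Walking down a tree adaptively finds $\Omega(L)$ valuable edges, while an online or non-adaptive algorithm finds $O(1)$. This is one factor of $L$. The copy used in each slot is a Reed--Solomon symbol of the choices in all earlier layers. Thus an algorithm that profits from more than a $1/L$ fraction of one layer has no freedom in the earlier layers. This is the other factor.

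\section{An $O(\log n)$ Algorithm for the Secretary Problem}

A function $f:2^{[n]}\to\R_{\ge0}$ is \emph{XOS} if it is a maximum of additive functions with nonnegative coefficients, called \emph{clauses}.

\begin{defn}[Secretary Problem]
An instance consists of a nonempty downward-closed family $\mF\subseteq2^{[n]}$ and an XOS function $f$. The elements arrive in uniformly random order. The algorithm knows $n$ and may query $f$ and $\mF$ on sets of elements that have arrived. It accepts or rejects each element on arrival, and its accepted set must lie in $\mF$. The expected value of that set is compared with $\Opt:=\max_{B\in\mF}f(B)$.
\end{defn}

\begin{theorem}\label{thm:sec}
There is an $O(\log n)$-competitive algorithm for the Secretary Problem.
\end{theorem}

\subsection{Preliminaries}

Logarithms are in base $2$. Let $v_e:=f(\{e\})$ if $\{e\}\in\mF$ and $v_e:=0$ otherwise, and let $M:=\max_e v_e$. The classical secretary rule \cite{Dyn63} selects a best single element with constant probability, and so earns $\Omega(M)$. This proves the theorem for bounded $n$, and we assume $n\ge3$.

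\paragraph{Valid vectors.}
For $x\in\R^n_{\ge0}$ write $x(B):=\sum_{e\in B}x_e$ and $\|x\|:=x([n])$. Call $x$ \emph{valid} if $\supp x\in\mF$ and $x(B)\le f(B)$ for every $B\subseteq\supp x$. Validity can be tested once $\supp x$ has arrived, and it is preserved when coordinates are decreased. A valid $x$ has $x_e\le v_e$ for all $e$. Restricting the best clause of an optimal set to that set gives a valid vector $x^*$ with $\|x^*\|=\Opt$.

For a vector $a\ge 0$, a cap $\theta>0$, and $T\subseteq[n]$, define the value that $T$ can add to $a$:
\[
V_\theta(T\mid a):=\max\big\{\|y\| \;:\; \supp y\subseteq T,\ \ 0\le y_e\le\theta\text{ for all }e,\ \ a+y\text{ is valid}\big\}.
\]
This is $-\infty$ if $a$ is not valid. Otherwise the maximum is attained, since the valid vectors form a finite union of polytopes. It increases with $T$ and decreases with $a$.

\paragraph{The Gibbs formula.}
Let $S$ be a finite set, and let $\E_T$ denote the average over all $T\subseteq S$. For a distribution $\nu$ on these subsets, let $D(\nu):=\sum_T\nu(T)\log(2^{|S|}\nu(T))\ge0$. For every real function $h$ on the subsets and every \emph{temperature} $\tau>0$,
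\begin{equation}\label{eq:gibbs}
\tau\log\E_T\,2^{h(T)/\tau}\;\ge\;\E_\nu[h]-\tau D(\nu),
\qquad\text{with equality if }\nu\propto2^{h/\tau}.
\end{equation}
Indeed, the difference of the two sides is $\tau$ times the relative entropy of $\nu$ from the distribution proportional to $2^{h/\tau}$. In particular, the left side is at least $\E_T[h]$, and it does not decrease when $\tau$ is lowered.

\subsection{Algorithm}

Let $m:=\lfloor n/3\rfloor$. Let $S$ be the set of the first $m$ arrivals, let $e_1,\dots,e_m$ be the next $m$ arrivals, and let $R$ be the set of the last $m$ arrivals. The set $R$ appears only in the analysis. The prices are
\[
\theta_0:=\max_{e\in S}v_e\qquad\text{and}\qquad\theta_t:=\theta_0\,n^{-t/m}\quad(t=1,\dots,m).
\]
Their decrements are $\delta_t:=\theta_{t-1}-\theta_t=\eta\,\theta_t$, where $\eta:=n^{1/m}-1=O(\log n/n)$.

The vector $a_t$ records the price of each element accepted in steps $1,\dots,t$. In step $t$, the set $T$ \emph{approves} the elements of
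\begin{equation}\label{eq:approve}
N_t(T):=\big\{e\in[n]\setminus T\;:\;V_{\theta_{t-1}}(T\mid a_{t-1}+\theta_t\one_e)\ge V_{\theta_{t-1}}(T\mid a_{t-1})-\theta_{t-1}\big\},
\end{equation}
where $\one_e$ is the unit vector at $e$. The votes are weighted by the distribution
\[
\mu_t(T)\;\propto\;2^{V_{\theta_{t-1}}(T\mid a_{t-1})/(4\theta_{t-1})}\qquad(T\subseteq S),
\]
and the \emph{acceptable} elements are
\[
G_t:=\Big\{e\in[n]\;:\;\Pr_{T\sim\mu_t}[e\in N_t(T)]\ge1/n\Big\}.
\]

\begin{algorithm}[H]
\caption{Falling-price algorithm}\label{alg}
\begin{enumerate}
\item Observe $S$ and set $a_0\leftarrow0$. If $\theta_0=0$, stop.
\item For $t=1,\dots,m$:
\begin{itemize}
\item If $e_t\in G_t$, accept $e_t$ and set $a_t\leftarrow a_{t-1}+\theta_t\one_{e_t}$.
\item Otherwise, reject $e_t$ and set $a_t\leftarrow a_{t-1}$.
\end{itemize}
\end{enumerate}
\end{algorithm}

Testing whether $e_t\in G_t$ involves only elements that have arrived. If $a_{t-1}$ is valid and some $T$ approves $e_t$, then the left side of the inequality in \eqref{eq:approve} is finite, so $a_{t-1}+\theta_t\one_{e_t}$ is valid. By induction every $a_t$ is valid. Hence the accepted set is feasible, and its value is at least $P:=\|a_m\|$, the sum of the accepted prices.

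\subsection{Analysis}

Define the potential
\[
\Phi_\theta(a):=4\theta\log\E_T\,2^{V_\theta(T\mid a)/(4\theta)},\qquad\Phi_t:=\Phi_{\theta_t}(a_t).
\]
An \emph{approval rule} is a map $N$ that assigns to each $T\subseteq[n]$ a set $N(T)\subseteq[n]\setminus T$. We measure how much it favors the sample over the future by
\[
X(N):=\E_T\,2^{\frac12|N(T)\cap S|-|N(T)\cap R|}.
\]
The following three lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Acceptance]\label{lem:accept}
If $e_t$ is accepted, then $\Phi_{t-1}-\Phi_t\le O(\log n)\cdot\theta_t$.
\end{lemma}

\begin{lemma}[Rejection]\label{lem:reject}
If $e_t$ is rejected, then $\Phi_{t-1}-\Phi_t\le4\delta_t\big(|G_t\cap R|+1+\log X(N_t)\big)$.
\end{lemma}

\begin{lemma}[Overfitting]\label{lem:overfit}
Let $k_t$ be the number of elements accepted before step $t$. There is a random variable $W\ge0$ with $\E[W]\le1$ such that, in every run and at every step,
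\[
\log X(N_t)\le3(k_t+1)\log n+W.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
We have $x^*_e\le v_e\le\theta_0$ for $e\in S$. So $V_{\theta_0}(T\mid0)\ge x^*(T)$ for $T\subseteq S$, and $\Phi_0\ge x^*(S)/2$. At the end, $\Phi_m\le m\theta_m\le M$. Summing the lemmas over all steps gives
\begin{equation}\label{eq:sum}
\tfrac12\,x^*(S)\;\le\;M+O(\log n)\cdot P+4\sum_{t=1}^m\delta_t\Big(|G_t\cap R|+1+3(k_t+1)\log n+W\Big).
\end{equation}
(If $\theta_0=0$, then $x^*(S)=0$ and \eqref{eq:sum} holds with $G_t:=\emptyset$ and $k_t:=0$.) We bound the sum in three parts.
\begin{enumerate}
\item The decrements telescope, so $\sum_t\delta_t\le\theta_0\le M$.
\item An element accepted in step $s$ contributes $\sum_{t>s}\delta_t\le\theta_s$ to $\sum_t\delta_tk_t$. Hence $\sum_t\delta_tk_t\le P$.
\item The arrivals before $e_t$ determine $G_t$ and $\theta_t$. Given these arrivals, $e_t$ is uniform in the set $U$ of remaining elements, so it is accepted with probability at least $|G_t\cap U|/n$. Since $R\subseteq U$ and $\delta_t=\eta\theta_t$,
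\[
\E\Big[\sum_t\delta_t|G_t\cap R|\Big]\le\eta n\cdot\E[P]=O(\log n)\cdot\E[P].
\]
\end{enumerate}
Finally, $\E[x^*(S)]=\frac mn\Opt\ge\Opt/5$. Taking expectations in \eqref{eq:sum} yields
\[
\Opt\le O(\log n)\cdot\big(\E[P]+M\big).
\]
Running Algorithm~\ref{alg} or the classical rule, each with probability $1/2$, proves the theorem.
\end{proof}

\subsection{Proofs of the Lemmas}\label{sec:lemmas}

In the first two proofs, fix a step $t$. Write $a=a_{t-1}$, $\theta=\theta_{t-1}$, $\theta'=\theta_t$, and drop the subscript from $\delta_t,\mu_t,N_t,G_t$.

\begin{proof}[Proof of Lemma~\ref{lem:accept}]
Keeping only the sets $T$ that approve $e_t$, we get
\[
\E_T\,2^{V_\theta(T\mid a_t)/(4\theta)}\;\ge\;2^{-1/4}\cdot\Pr_{T\sim\mu}[e_t\in N(T)]\cdot\E_T\,2^{V_\theta(T\mid a)/(4\theta)}.
\]
The probability is at least $1/n$, so $\Phi_\theta(a_t)\ge\Phi_\theta(a)-\theta-4\theta\log n$. Lowering the cap to $\theta'$ decreases each $V_\theta(T\mid a_t)$ by at most $m\delta$, and lowering the temperature to $4\theta'$ cannot decrease the potential. The total loss is at most $\theta+4\theta\log n+m\delta=O(\log n)\cdot\theta'$.
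\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reject}]
For each $T\subseteq S$, fix a vector $y$ attaining $V_\theta(T\mid a)$, and let $K(T):=\{e:y_e>\theta'\}$ be its elements at the cap.

\emph{Step 1: The loss from lowering the price.}
Truncating $y$ at $\theta'$ shows that $V_{\theta'}(T\mid a)\ge V_\theta(T\mid a)-\delta|K(T)|$. Apply \eqref{eq:gibbs} with $\nu=\mu$ to both $\Phi_\theta(a)$ and $\Phi_{\theta'}(a)$. The first application is an equality, so
\begin{equation}\label{eq:step1}
\Phi_\theta(a)-\Phi_{\theta'}(a)\;\le\;\delta\,\E_\mu|K(T)|-4\delta\,D(\mu).
\end{equation}

\emph{Step 2: Elements at the cap are approved.}
Let $e\in K(T)$. Setting $y_e$ to zero and adding $\theta'\one_e$ to $a$ only decreases $a+y$. This gives the last inequality in
\[
V_\theta(T\mid a)\;\ge\;V_\theta(T-e\mid a)\;\ge\;V_\theta(T-e\mid a+\theta'\one_e)\;\ge\;V_\theta(T\mid a)-\theta,
\]
and the other two are monotonicity. The chain shows both that $e\in N(T-e)$ and that $\mu(T)\le2^{1/4}\mu(T-e)\le2\mu(T-e)$. Since $(T,e)\mapsto(T-e,e)$ is injective,
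\begin{equation}\label{eq:step2}
\E_\mu|K(T)|\;\le\;2\,\E_\mu|N(T)\cap S|.
\end{equation}

\emph{Step 3: From the sample to the future.}
Apply \eqref{eq:gibbs} with $\nu=\mu$ and $\tau=1$ to $X(N)$:
\begin{equation}\label{eq:step3}
\tfrac12\,\E_\mu|N(T)\cap S|-D(\mu)\;\le\;\E_\mu|N(T)\cap R|+\log X(N).
\end{equation}
By \eqref{eq:step1} and \eqref{eq:step2}, the loss is at most $4\delta$ times the left side of \eqref{eq:step3}. Each element outside $G$ is approved with probability less than $1/n$, so $\E_\mu|N(T)\cap R|\le|G\cap R|+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overfit}]
First we show that $\E[X(N)]\le1$ for every approval rule $N$ that does not depend on the arrival order. Generate $T$ as the set of elements in a uniformly random set of positions $I\subseteq[m]$. For each $i\in[m]\setminus I$, pair the $i$-th element of $S$ with the $i$-th element of $R$. Condition on $I$, on the elements in those positions, and on the unordered pairs. Now $T$ and $N(T)$ are fixed, and independent fair coins decide which member of each pair lies in $S$.

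Consider the factors of $2^{\frac12|N(T)\cap S|-|N(T)\cap R|}$. Elements of $T$ contribute $1$, and unpaired elements of $R$ contribute at most $1$. A pair with zero, one, or two members in $N(T)$ contributes in expectation
\[
1,\qquad\tfrac12\big(2^{1/2}+2^{-1}\big),\qquad\text{or}\qquad2^{-1/2},
\]
respectively. All three are at most $1$, so $\E[X(N)]\le1$.

The rule $N_t$ does depend on the order, but only through $t$, $\theta_0$, and the $k_t$ pairs $(s,e_s)$ for which $e_s$ was accepted. There are at most $n$ choices for each of $t$ and $\theta_0$, and at most $n^2$ for each pair. So the set $\mathcal N_k$ of rules that occur with $k_t=k$ in some run has size at most $n^{2k+2}$. Let
\[
W:=\sum_{k\ge0}n^{-3(k+1)}\sum_{N\in\mathcal N_k}X(N).
\]
Then $\E[W]\le\sum_{k\ge0}n^{-(k+1)}\le1$, and always $X(N_t)\le n^{3(k_t+1)}W$. Take logarithms and use $\log W\le W$.
\end{proof}

\section{$\tilde\Omega(\log^2n)$ Hardness for Prophet Inequality}

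\begin{defn}[Prophet Inequality]
An instance consists of a downward-closed family $\mF$, independent nonnegative values with known distributions, and a known arrival order. The algorithm sees each value on arrival and accepts or rejects the element at once, keeping its accepted set in $\mF$. Its expected total value is compared with the expected maximum total value of a set in $\mF$.
\end{defn}

\begin{theorem}\label{thm:prophet}
For all large $n$, there is an instance on $n$ elements on which every online algorithm has competitive ratio at least $L^2/6$, where $L=\Theta(\log n/\log\log n)$.
\end{theorem}

\subsection{Construction}\label{sec:construction}

Let $L\ge2$ be the largest integer with $8L^{6L}\le n$. Let $b:=L^2$, and fix a prime $p$ with $b^L\le p\le2b^L$.

\paragraph{Elements.}
The \emph{gadget} is the complete $b$-ary tree of depth $L$, with its leaves named by distinct members of $\mathbb F_p$. Layer $\ell\in[L]$ has $r_\ell:=b^\ell$ \emph{slots}, also named by distinct members of $\mathbb F_p$. Every slot holds $p$ disjoint copies of the gadget, indexed by $\mathbb F_p$. The elements are the edges of all these copies. Independently, an element of layer $\ell$ is \emph{active}, with value $1/r_\ell$, with probability $1/b$; otherwise its value is $0$. There are at most $(2b^L)^3\le n$ elements, and we pad with elements that lie in no feasible set.

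\paragraph{Feasible sets.}
A \emph{plan} $x$ chooses a leaf of the gadget for every slot. Let $Q_{x,\ell}$ be the polynomial over $\mathbb F_p$ whose coefficients are the leaves chosen in layers $1,\dots,\ell-1$, listed in a fixed order (so $Q_{x,1}=0$). In slot $i$ of layer $\ell$, the plan \emph{uses} copy $Q_{x,\ell}(i)$ and takes the path from its root to the chosen leaf. Let $\Path(x)$ be the union of these paths. The family $\mF$ consists of all subsets of the sets $\Path(x)$.

\begin{claim}\label{claim:code}
Two plans that differ in some layer $k<\ell$ use the same copy in at most $r_\ell/L$ slots of layer $\ell$.
\end{claim}
\begin{proof}
Their polynomials for layer $\ell$ are distinct and have degree less than $\sum_{j<\ell}r_j\le r_\ell/L$.
\end{proof}

\paragraph{Arrival order.}
A \emph{level} consists of all edges of one depth in one slot, over all $p$ copies. A feasible set has at most one element in each level. The layers arrive in the order $L,L-1,\dots,1$. Within a layer, the levels arrive one at a time, deepest first.

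\subsection{Proof of Theorem~\ref{thm:prophet}}

The theorem follows from the next two lemmas.

\begin{lemma}[Completeness]\label{lem:complete}
The expected hindsight optimum is at least $L^2/2$.
\end{lemma}
\begin{proof}
Build a plan in the layer order $1,\dots,L$. When we reach a layer, the copy used in each of its slots is already determined. Walk down that copy from the root. At each vertex, inspect the $b$ child edges and follow an active one if there is one, and any one otherwise. These edges have not been inspected before, so one is active with probability $1-(1-1/b)^b\ge1/2$. Each layer therefore yields at least $r_\ell\cdot L\cdot\frac1{2r_\ell}=L/2$ in expectation.
\end{proof}

\begin{lemma}[Soundness]
Every online algorithm has expected value at most $3$.
\end{lemma}
\begin{proof}
Call a level \emph{forced} if, just before it arrives, at most one of its elements can feasibly be added to the accepted set. That element is determined before its value is seen, so a forced level of layer $\ell$ yields at most $1/(br_\ell)$ in expectation. Layer $\ell$ has $Lr_\ell$ levels, so all forced levels together yield at most $L^2/b=1$ in expectation.

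It remains to show that the unforced levels always yield at most $2$. An accepted edge determines its copy and its path to the root, so all later levels of its slot are forced. Thus each slot has at most one acceptance in an unforced level.

Let $k$ be the first layer to arrive in which the algorithm accepts from more than $r_k/L$ slots, or $k=0$ if there is none. The unforced levels yield at most $1/L$ in each layer $\ell>k$, and at most $1$ in layer $k$. By Claim~\ref{claim:code}, all plans $x$ with $\Path(x)$ containing the elements accepted in layer $k$ agree on the layers $\ell<k$. These plans take the same paths in those layers, so every level there is forced.
\end{proof}

\section{$\tilde\Omega(\log^2n)$ Adaptivity Gap for Stochastic Probing}

\begin{defn}[Stochastic Probing]
An instance consists of independent nonnegative values with known distributions and two downward-closed families $\mF_{\rm out}$ and $\mF_{\rm in}$. A policy probes a set in $\mF_{\rm out}$ and earns the largest total value of a subset of it that lies in $\mF_{\rm in}$. An adaptive policy sees each probed value before choosing the next probe, while a non-adaptive policy fixes its probes in advance. The \emph{adaptivity gap} is the ratio of their best expected earnings.
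\end{defn}

\begin{theorem}\label{thm:probing}
For all large $n$, there is an instance on $n$ elements with adaptivity gap at least $L^2/6$, where $L=\Theta(\log n/\log\log n)$.
\end{theorem}

\subsection{Construction}

Use the elements and values of Section~\ref{sec:construction}, with $\mF_{\rm in}:=\mF$. The \emph{caterpillar} $\Cat(x)$ of a plan $x$ consists of all child edges of the vertices on its paths. The family $\mF_{\rm out}$ consists of all subsets of caterpillars.

\subsection{Proof of Theorem~\ref{thm:probing}}

The walk in Lemma~\ref{lem:complete} inspects exactly the caterpillar of the plan it builds. It is therefore an adaptive policy with expected value at least $L^2/2$, and the next lemma finishes the proof.

\begin{lemma}[Soundness]
Every non-adaptive policy has expected value at most $3$.
\end{lemma}
\begin{proof}
We may assume that the policy probes $\Cat(x)$ for a fixed plan $x$. The expected total value of $\Path(x)$ is $L^2/b=1$. It suffices to show that for every plan $z\ne x$ and every outcome, the set
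\[
\big(\Path(z)\cap\Cat(x)\big)\setminus\Path(x)
\]
has value at most $2$. This set meets a slot only if $x$ and $z$ use the same copy there and choose different leaves. It then contains exactly one edge of the slot, the one by which $z$ leaves the path of $x$.

Let $k$ be the smallest layer in which $x$ and $z$ differ. Layers $\ell<k$ contribute nothing, and layer $k$ contributes at most $r_k\cdot(1/r_k)=1$. By Claim~\ref{claim:code}, each layer $\ell>k$ contributes at most $1/L$.
\end{proof}

\end{document}
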